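\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\renewcommand{\proofname}{{\normalfont\scshape proof}}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Sy}{\mathbf{S}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\m}{\mathfrak{m}}
\DeclareMathOperator{\Der}{Der}
\DeclareMathOperator{\td}{tr.deg}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Rubel's question at every time and every initial value]
{Rubel's question at every time and every initial value}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{algebraic differential equation, differentially algebraic
functions, Malgrange groupoid. Mathematics Subject Classification:
34A09 (12H05, 34M15)}

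\begin{abstract}
Katriel proved that the solution of a generic polynomial system is not
a differentially algebraic function of one initial value, provided that
the time and the other initial values are also generic. We determine
what happens at all times and all initial values: either the time-$x$
map is locally the identity, or its components are differentially
independent. In the plane the first case occurs only for $x=0$. We also
find all algebraic partial differential equations satisfied by the
time-$x$ map, and show that in the plane the exceptional systems of
Katriel's theorem are nowhere dense.
\end{abstract}

\maketitle

\section{introduction}

This paper sharpens the answer given by Katriel \cite{katriel} to
Problem 31 of Rubel \cite{rubel}. An analytic function $f(z)$ is
\emph{differentially algebraic} (DA) if $z,f,f',f'',\dots$ are
algebraically dependent over $\C$. At the other extreme,
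$f_1,\dots,f_m$ are \emph{differentially independent} if $z$ and all
the $f_i^{(k)}$, $k\geq0$, are algebraically independent. Rubel asked
whether the value of a solution of an algebraic system at a given time
must be DA in the initial conditions.

We keep the notation of \cite{katriel}. Let $\Sy(m,d)$ be the space of
systems
$$(P)\qquad y_k'=p_k(y_1,\dots,y_m),\quad k=1,\dots,m,$$
with real polynomials $p_k$ of degree at most $d$. The solution with
$y(0)=r$ is written
$$\varphi_x(r)=\varphi(x,r)=(y_1(r;x),\dots,y_m(r;x)),$$
and $\Lambda(P)$ is the open set of pairs $(x,r)$ at which it is
defined. Put
$$f_{ij}(z)=y_i(r_1,\dots,r_{j-1},z,r_{j+1},\dots,r_m;x).$$
A set is \emph{generic} if its complement has measure $0$ and is of
first category. Katriel's theorem says that if $m,d\geq2$, then for
generic $P$, and for generic values of $x$ and of the $r_k$ with
$k\neq j$, the function $f_{ij}$ is not DA. It gives no information at
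any particular $(x,r)$.

There is one evident way for $f_{ij}$ to be DA. Call
$(x,r)\in\Lambda(P)$ \textbf{trivial} if $\varphi_x$ is the identity on
a neighbourhood of $r$. This means that $x=0$, or that all solutions
starting near $r$ have period $x$. Our main result is that, for generic
systems, there is no other way.

\begin{theorem}\label{main}
Let $m\geq2$ and $d\geq2$. For generic $P\in\Sy(m,d)$ the following
holds. For \textbf{every} nontrivial $(x,r)\in\Lambda(P)$ and every
$j$, the germs of $f_{1j},\dots,f_{mj}$ at $r_j$ are differentially
independent. In particular, $f_{ij}$ is DA near $r_j$ if and only if
$(x,r)$ is trivial.

If $m=2$, then for generic $P$ every $(x,r)\in\Lambda(P)$ with
$x\neq0$ is nontrivial.
\end{theorem}

For $P\neq0$, trivial points occur at only countably many times, since
each such time is a period of a nonconstant solution with rational
initial values. So theorem \ref{main} contains Katriel's theorem.

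As a function of all the initial values together, $\varphi_x$ does
satisfy an algebraic system, namely
\begin{equation}\label{inv}
\sum_{j=1}^m p_j(r)\frac{\partial y_i}{\partial r_j}=p_i(y),
\qquad i=1,\dots,m.
\end{equation}
It can be used to eliminate all differentiations with respect to $r_m$.
The next theorem says that no relation is left afterwards. Here the
hypothesis is explicit: we say that $P$ has \emph{independent
coefficients} if its coordinates in $\Sy(m,d)$ are algebraically
independent over $\Q$.

\begin{theorem}\label{pde}
Let $m,d\geq2$ and let $P\in\Sy(m,d)$ have independent coefficients.
Fix a nontrivial $(x,r)\in\Lambda(P)$. Then the germs at $r$ of
$y_1(\cdot\,;x),\dots,y_m(\cdot\,;x)$ and of all their partial
derivatives with respect to $r_1,\dots,r_{m-1}$ are algebraically
independent over $\C(r_1,\dots,r_m)$.
\end{theorem}

It is asked in \cite{katriel} whether the systems for which all the
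$f_{ij}$ are DA form a nowhere dense set. In the plane they do.

\begin{theorem}\label{open}
For $d\geq2$ there is an open dense set of full measure in $\Sy(2,d)$
whose members have the following property. For all $i,j$ and every
value of $r_{3-j}$, there are at most countably many $x$ for which
$f_{ij}$ is DA on some interval.
\end{theorem}

\vspace{0.2cm} Three remarks describe the limits of these results.

\noindent (i) As observed in \cite{katriel}, the dependence is DA if
$m=1$, if $d\leq1$, or if the system is decoupled. So the hypotheses on
$m$ and $d$, and some hypothesis on $P$, are needed.

\noindent (ii) For $m\geq3$ we have not decided whether a generic
system can have an open set of solutions with a common period
$x\neq0$. By theorem \ref{main}, this is the only possible obstacle to
differential independence at every $x\neq0$.

\noindent (iii) We do not settle the question of nowhere density for
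$m\geq3$.

\vspace{0.2cm} Several ideas are taken from differential Galois theory.
The property which we call freeness says that the Malgrange groupoid
\cite{malgrange} of $P$ is as large as possible. To test such a
property on the variational equations along an invariant curve is the
method of Morales-Ruiz, Ramis and Sim\'o \cite{mrs} and of Casale and
Weil \cite{cw}. The passage from one example to general parameters is a
case of the specialization principle of Casale and Davy \cite{cd}. The
proof of lemma \ref{trans} adapts the argument of Ax \cite{ax}, in the
form given to it by Bl\'azquez-Sanz, Casale, Freitag and Nagloo
\cite{bcfn}, to an infinite-dimensional Lie algebra. The closest work
on generic systems is that of Jaoui \cite{jaoui}, who proved that
systems with independent coefficients are strongly minimal and
geometrically trivial. These works treat solutions as functions of
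time, whereas in Rubel's problem the time is frozen. We prove directly
the statements that we need.

\vspace{0.2cm} The idea of the proof of theorem \ref{main} is as
follows. If it failed, every system in some open set would have an
exceptional line parallel to an axis. By linear changes of variables, a
single system would then have exceptional lines in an open set of
directions, each with its own time. These lines fill an open set, and
on an open set differential algebra applies. In section \ref{sectrans}
we prove a general lemma which forces the resulting map to be
algebraic. In section \ref{secconst} we construct the examples needed
to verify its hypothesis, and in section \ref{secplane} the same
technique gives theorem \ref{open}. In section \ref{secalg} we show
that the algebraic map can only be the identity. Section \ref{secproof}
contains the proofs of theorems \ref{main} and \ref{pde}.

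\section{The Transcendence Lemma}\label{sectrans}

Throughout, $n=m-1\geq1$. We regard $P=(p_1,\dots,p_m)$ as a vector
field on $\C^m$, with Jacobian matrix $P'$ and associated derivation
$X=\sum p_i\partial_i$. We use three standard facts about fields of
characteristic $0$.

\noindent (A) Elements of a differential field are linearly dependent
over the constants if and only if their Wronskian vanishes. Hence a
differential subfield whose constants are $\C$ is linearly disjoint
over $\C$ from the constants of the larger field. Also, differentially
dependent functions of $z$ satisfy a nonzero equation with
\emph{integer} coefficients, namely the vanishing of a Wronskian of
monomials (compare \cite{ritt}).

\noindent (B) If $K\subset\F$ and $w\in\F^N$, then
$\{Dw \mid D\in\Der_K\F\}$ has dimension $\td_KK(w)$ over $\F$.

\noindent (C) Let $K\subset\F$ be fields with $q$ commuting
derivations. Suppose that the derivatives $\partial^\alpha w_i$ of
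$w_1,\dots,w_l\in\F$ are algebraically dependent over $K$. Then there
is $k_0$ such that, for $k\geq k_0$, the transcendence degree of those
of order $\leq k$ falls short of their number by at least
$\binom{k-k_0+q}{q}$. To see this, order them by $|\alpha|$ and then
lexicographically, take the first one which is algebraic over its
predecessors, and differentiate its minimal equation.

\vspace{0.2cm} Let $c=(c_1,\dots,c_n)$. For an $m$-tuple $\sigma(c)$ of
power series, $\sigma_k$ denotes the list of its coefficients of degree
$\leq k$. These $k$-jets form an affine space $J_k$ of dimension
$$N_k=m\binom{n+k}{n}.$$
The equation $\sigma'=P(\sigma)$ defines a polynomial vector field
$X_k$ on $J_k$. We call $\sigma$ \emph{transversal} if
$$\det\big(P(\sigma),\partial_{c_1}\sigma,\dots,
\partial_{c_n}\sigma\big)\big|_{c=0}\neq0 .$$
A complex polynomial vector field $P$ is \textbf{free} if no $X_k$ has
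a nonconstant rational first integral. By (A), this holds if and only
if no Wronskian of distinct monomials on $J_k$, taken with respect to
$X_k$, vanishes identically. In that case almost every point of $J_k$
lies outside the zero sets of all these Wronskians, and so has a
Zariski dense orbit.

In the rest of this section $P$ is free.

\begin{lemma}\label{indep}
Let $(\F,\partial)$ be a differential field with constants
$\CC\supset\C$. Let $\sigma\in\F[[c]]^m$ be transversal, with
$\partial\sigma=P(\sigma)$ and $\td_\C\C(\sigma(0))=m$. Then the
coefficients of $\sigma$ are algebraically independent over $\CC$.
\end{lemma}

\begin{proof}
Let $k\geq1$, and let $Z\subset J_k$ be the variety over $\C$ with
generic point $\sigma_k$. It is invariant under $X_k$, and the base
points of its transversal jets cover a Zariski open subset of $\C^m$.
So some transversal $s\in Z$ has the same base point as a transversal
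jet $s^*$ with Zariski dense orbit. In a flow box one sees that
$s^*(c)=\varphi_{a(c)}(s(h(c)))$, where $a(0)=0$, $h(0)=0$ and $h'(0)$
is invertible. For fixed $a$ and $h$, this formula defines a polynomial
automorphism of $J_k$ which preserves $X_k$. Hence the orbit of $s$ is
dense, and $Z=J_k$. The differential field $\C(\sigma_k)$ therefore has
constants $\C$, and (A) gives independence over $\CC$.
\end{proof}

\begin{lemma}\label{leaf}
Let $\C\subset K\subset\F$ be fields and let $y\in\F^m$ satisfy
$\td_\C\C(y)=m$. If $Dy\in\F P(y)$ for all $D\in\Der_K\F$, then $y$ is
algebraic over $K$.
\end{lemma}

\begin{proof}
Otherwise, by (B), $\td_KK(y)=1$ and $Dy=P(y)$ for some
$D\in\Der_K\F$. The constants of $D$ in $\C(y)$ are $\C$, so (A) gives
$\td_KK(y)=m\geq2$.
\end{proof}

The next statement is the Transcendence Lemma. The factor $\rho$ in it
is arbitrary, which will allow the time to depend on the initial point.

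\begin{lemma}\label{trans}
In the situation of lemma \ref{indep}, let $K\subset\F$ be a finitely
generated extension of $\CC$ such that $\partial K\subset\rho K$ for
some $\rho\in\F$. Then either

\noindent (I) $\sigma(0)$ is algebraic over $K$, or

\noindent (II) $\td_KK(\sigma_k)\geq N_k-1$ for all $k$.
\end{lemma}

\begin{proof}
We may assume $\rho\neq0$, since otherwise $\rho=1$ will do. As
$\rho^{-1}\partial$ preserves $K$, the space
$\mathcal D=\F\partial+\Der_K\F$ is closed under brackets. Its elements
kill $\CC$.

Let $\g(\F)$ be the Lie algebra of formal vector fields
$$v^0(c)\,\partial_\tau+\sum_{i=1}^n v^i(c)\,\partial_{c_i},
\qquad v^i\in\F[[c]],$$
and let $\m=(c_1,\dots,c_n)$. Put
$\Psi(\tau,c)=\varphi_\tau(\sigma(c))\in\F[[\tau,c]]^m$. Derivations of
$\F$ act on series coefficientwise. By transversality, each
$D\in\mathcal D$ determines a unique $V_D\in\g(\F)$ with
$D\sigma=v^0P(\sigma)+\sum v^i\partial_{c_i}\sigma$. Multiplying by the
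Jacobian matrix of $\varphi_\tau$ gives $D\Psi=V_D\Psi$. It follows
that $DE\Psi=(DV_E)\Psi+V_EV_D\Psi$, and so
\begin{equation}\label{mc}
V_{[D,E]}=DV_E-EV_D-[V_D,V_E].
\end{equation}
Let $\mathfrak d$ be the $\F$-space of all $V_D$, $D\in\mathcal D$.
Since $V_\partial=\partial_\tau$ is central and has constant
coefficients, (\ref{mc}) shows that
$\partial\mathfrak d\subset\mathfrak d$.

The transcendence degree of $K(\sigma_k)$ over $\CC(\sigma_k)$ is
finite and nonincreasing in $k$, hence constant for $k\geq N-1$, say.
By lemma \ref{indep}, the coefficients of $\sigma$ of degree $\geq N$
are then algebraically independent over $K(\sigma_{N-1})$. A derivation
over this field can take arbitrary values on them, so
$\mathfrak d\supset\m^N\g(\F)$. The quotient $\mathfrak d/\m^N\g(\F)$
is a $\partial$-stable subspace of a finite-dimensional coordinate
space, so its reduced echelon basis has entries in $\CC$. Thus
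$\mathfrak s=\mathfrak d\cap\g(\CC)$ spans $\mathfrak d$ modulo
$\m^N\g(\F)$. By (\ref{mc}), $\mathfrak s$ is a Lie algebra.

If $v^1(0)=\dots=v^n(0)=0$ for every element of $\mathfrak s$, then
$D\sigma(0)\in\F P(\sigma(0))$ for every $D\in\mathcal D$, and lemma
\ref{leaf} gives (I).

Otherwise, choose $V\in\mathfrak s$ with
$V_0=\sum_{i\geq1}v^i(0)\partial_{c_i}\neq0$. For $Y\in\m^{l+1}\g(\CC)$
we have $[V,Y]\equiv[V_0,Y]$ modulo $\m^{l+1}\g(\CC)$, and $V_0$ maps
the forms of degree $l+1$ onto those of degree $l$. So if $\mathfrak s$
contains $\m^{l+1}\g(\CC)$, it contains $\m^l\g(\CC)$. Descending from
$N$, we get $\mathfrak s=\g(\CC)$ and $\mathfrak d=\g(\F)$. The vectors
$D\sigma_k$, $D\in\mathcal D$, therefore fill $\F^{N_k}$, and (B) gives
(II).
\end{proof}

We apply this to the flow. Suppose that $\varphi$ has been extended
holomorphically to $\Delta\times U_0$, the product of a complex disc
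and a complex ball around a point of $\Lambda(P)$. Let $U\subset U_0$
be open and connected, and let $\theta:U\to\Delta$ be holomorphic. Put
\begin{equation}\label{Phi}
\Phi(r)=\varphi(\theta(r),r),\qquad \rho=1+X\theta .
\end{equation}
By (\ref{inv}), $\Phi'=\partial_r\varphi\cdot(I+P\,d\theta)$, so
$$X\Phi=\rho P(\Phi),\qquad
\det\Phi'=\rho\,\det\partial_r\varphi .$$
Let $t_k$ be the transcendence degree over $\C$ of the field generated
by the coordinates $r_i$ and the components of
$(\partial_r^\alpha\varphi)(\theta(r),r)$, $|\alpha|\leq k$.

\begin{lemma}\label{algebraic}
If $t_k\leq N_k-2$ for some $k\geq1$, then $\rho\not\equiv0$ and $\Phi$
is algebraic over $\C(r)$.
\end{lemma}

\begin{proof}
Shrink $U$ to a flow box, with a chart $\chi(\tau,c)$ satisfying
$\partial_\tau\chi=P(\chi)$. Let $\F$ be the field of meromorphic
functions on $U$, and $\CC$ the field of constants of $X$ in $\F$.
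Define two elements of $\F[[c]]^m$ by
$$\sigma(c)=\chi\big(\chi^{-1}(r)+(0,c)\big),\qquad
\tilde\sigma(c)=\varphi(\theta(r),\sigma(c)).$$
Both are transversal, $X\sigma=P(\sigma)$, and
$X\tilde\sigma=\rho P(\tilde\sigma)$. Their base points are $r$ and
$y=\Phi(r)$.

The jet $\sigma_k$ is a rational function of $\tilde\sigma_k$ and of
the generators in the definition of $t_k$. So (II) fails for $\sigma$
and $K=\CC(\tilde\sigma_k)$, and lemma \ref{trans} shows that $r$ is
algebraic over $\CC(\tilde\sigma_k)$. As $\td_\CC\CC(r)=m$, this forces
$\rho\neq0$, and hence $\td_\C\C(y)=m$. Now lemmas \ref{indep} and
\ref{trans} apply to $\tilde\sigma$, with $\partial=\rho^{-1}X$ and
$K=\CC(r)$. Here $\td_KK(\tilde\sigma_k)=N_k-m$, so (II) fails again.
Thus $L=\CC(r,y)$ is algebraic over $\CC(r)$. Comparing transcendence
degrees, it is also algebraic over $\CC(y)$.

It remains to replace $\CC$ by $\C$. The field $L$ is stable under $X$,
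so it contains $\rho$. Let $D\in\Der_\C\CC$, and extend $D$ to $L$ by
$Dr=0$. It commutes with $X$, so $w=Dy$ satisfies
$$Xw=\rho P'(y)w+(D\rho)P(y).$$
The vectors $P(y)$ and $w_i=\partial_{c_i}\tilde\sigma(0)$ form a basis
of solutions of the homogeneous equation. Hence
$w=v^0P(y)+\sum v^iw_i$ with $v^0\in\F$ and $v^1,\dots,v^n\in\CC$. If
some $v^i$, $i\geq1$, were nonzero, then by lemma \ref{indep} the
$m\geq2$ components of $\sum v^iw_i$ would be algebraically independent
over $\CC(y)$, and so over $L$. But they lie in $L(v^0)$. Therefore
$Dy\in\F P(y)$.

Finally, $y$ is algebraic over $\C(r,h_1,\dots,h_q)$ for some
$h_l\in\CC$ which are algebraically independent over $\C$. Choose
$D_l\in\Der_\C\CC$ with $D_lh_{l'}=\delta_{ll'}$. Every
$E\in\Der_{\C(r)}\F$ satisfies $Ey=\sum(Eh_l)D_ly\in\F P(y)$, and lemma
\ref{leaf} completes the proof.
\end{proof}

\section{Construction of free systems}\label{secconst}

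\begin{lemma}\label{example}
For every $m\geq2$ there is a free quadratic system on $\C^m$.
\end{lemma}

\begin{proof}
We use coordinates $(u,c)\in\C\times\C^n$ and systems which leave the
line $c=0$ invariant. Fix a point $u_0$ of this line which is not an
equilibrium, and use the chart $(\tau,c)\mapsto\varphi_\tau(u_0,c)$.
Take a loop in the line, based at $u_0$ and avoiding the equilibria.
Its lift to the orbit of $(u_0,c)$ ends at a point $(u_0,h(c))$, after
a complex time $T(c)$. Following the flow around the loop for the fixed
time $T(0)$ gives the germ
$$g(\tau,c)=(\tau+a(c),h(c)),\qquad a(c)=T(0)-T(c).$$
These germs form a group. Let $G_l$ be the Zariski closure of the group
of their $l$-jets. The maps $G_{l+1}\to G_l$ are onto. The inverse
limit $\h\subset\g(\C)$ of the Lie algebras of the $G_l$ maps onto each
of them, and contains $\log g$ whenever $g$ is tangent to the identity.

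\emph{A criterion.} Let $I$ be a rational first integral of $X_k$. In
our chart it does not depend on the $\tau$-coordinate of the base point
of the jet. So $I=I_1/I_2$, where $I_1,I_2$ are power series in the
$c$-coordinates of the base point and polynomials in the higher
coefficients of the jet. As $I$ is constant on complex orbits,
$$(I_1\circ g)\,I_2-I_1\,(I_2\circ g)=0$$
for all our germs $g$. Each coefficient of the left side is a
polynomial in a finite jet of $g$, so it vanishes on the corresponding
$G_l$. Differentiating at the identity, we see that $I$ is killed by
the vector fields which $\h$ induces on $J_k$.

Suppose that $\h\supset\m^N\g(\C)$ for some $N$. At a point with
$c\neq0$, the polynomials in $\m^N$ have arbitrary $k$-jets. So at a
transversal jet based at such a point, the polynomial fields in $\h$
induce all tangent vectors to $J_k$. Then $I$ is constant, and the
system is free.

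For $j\geq1$, let $W_j$ be the space of fields $\sum v^i\partial_{c_i}$
with the $v^i$ homogeneous of degree $j+1$, and $T_j$ the space of
fields $v^0\partial_\tau$ with $v^0$ homogeneous of degree $j$. We give
both the weight $j$. The terms of lowest weight of the elements of $\h$
span a graded Lie algebra $\gr\h$. Since $\h$ is $\m$-adically closed,
it suffices to show that $\gr\h$ contains $W_j$ and $T_j$ for all large
$j$. Note that $[W_1,T_j]=T_{j+1}$.

\emph{The case $n=1$.} Take
$$u'=u^2-1+c^2,\qquad c'=uc+\delta c^2,$$
and $u_0=\sqrt2$. Writing $c=C\sqrt{u^2-1}$ and $t$ for the time, we
have
$$\frac{dC}{du}=\frac{\delta C^2}{\sqrt{u^2-1}}-\frac{uC^3}{u^2-1}
+O(C^4),\qquad \frac{dt}{du}=\frac{1-C^2}{u^2-1}+O(C^4).$$
In particular $a(c)$ never has a linear term. A simple loop around
$\pm1$ has $h'(0)=-1$, so the square $g_\pm$ of its germ is tangent to
the identity and has no term of weight $1$. For $\delta=0$, the residue
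theorem shows that $\log g_\pm$ begins with
$2\pi i(-c^3\partial_c\pm c^2\partial_\tau)$. These two fields span
$W_2\oplus T_2$, and by continuity the leading terms still do so for
small $\delta\neq0$. A loop around both points gives
$h(c)=c\pm2\pi i\delta c^2+\cdots$. Hence $\gr\h$ contains $W_1$, $W_2$
and $T_2$. As $[W_1,W_j]=W_{j+1}$ for $j\geq2$, this suffices.

\emph{The case $n\geq2$.} Recall that $W_j$ is the sum of two
nonisomorphic irreducible $GL_n$-modules: the fields of divergence
zero, and the multiples of $\sum c_i\partial_{c_i}$. For $j\geq1$ the
field
$$[c_1^2\partial_{c_2},\,c_1^jc_2\partial_{c_1}]
=c_1^{j+2}\partial_{c_1}-2c_1^{j+1}c_2\partial_{c_2}$$
lies in neither summand, so $[W_1,W_j]=W_{j+1}$. It is therefore enough
to find a system for which the Lie algebra of $G_2$ contains
$W_1\oplus T_2$. Indeed $\gr\h$ then contains $W_1$, hence all the
$W_j$, and it contains $T_2$ modulo $W_2$.

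Let $A=\operatorname{diag}(0,\dots,0,1)$. Let $B$ be a matrix with
eigenvalues $b_1,\dots,b_n$ linearly independent over $\Q$, chosen so
that $A$ has no zero entry in an eigenbasis of $B$. Take
$$u'=u(u-1)+c_1^2,\qquad
c'=\varepsilon\big((u-1)A+uB\big)c+(c_1^2,0,\dots,0),$$
where $\varepsilon$ is small and irrational, and
$1,\varepsilon b_1,\dots,\varepsilon b_n$ are linearly independent over
$\Q$. Again $a(c)$ has no linear term, so $G_1\subset GL_n$ and
$G_2\subset GL_n\ltimes E$, where $E$ is the vector group
$W_1\oplus T_2$.

Let $g_0,g_1$ come from simple loops around $0$ and $1$. Their linear
parts $M_0,M_1$ are monodromy matrices of
$dc/du=\varepsilon(A/u+B/(u-1))c$. They are conjugate to
$e^{2\pi i\varepsilon A}$ and $e^{2\pi i\varepsilon B}$ by matrices
which tend to the identity as $\varepsilon\to0$. The powers of $M_1$
are Zariski dense in a maximal torus. The closure of the powers of
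$M_0$ has in its Lie algebra a matrix close to $A$, which has a nonzero
component in every root space of that torus. Hence $G_1=GL_n$, and
$G_2\cap E$ is a $GL_n$-submodule of $E$.

Write the $2$-jet of $g_0$ as $M_0\exp w_\varepsilon$, with
$w_\varepsilon\in E$. The residues of $1/(u(u-1))$ and
$1/(u^2(u-1)^2)$ at $0$ are $-1$ and $2$, so
$$w_\varepsilon\to w_0=2\pi i\,c_1^2(-\partial_{c_1}+2\partial_\tau)
\qquad(\varepsilon\to0).$$
The unipotent part of $M_0\exp w_\varepsilon$ belongs to $G_2$. Since
$M_0$ is semisimple, it is given by the projection of $w_\varepsilon$
on the fixed space of $M_0$ in $E$. This projection tends to $w_0$,
because $A$ annihilates $w_0$. Now $w_0$ has a nonzero component in
each of the three pairwise nonisomorphic irreducible summands of $E$.
Hence $G_2\supset E$ for small $\varepsilon$.
\end{proof}

Let $\hat P=(\hat p_1,\dots,\hat p_m)$ be the homogeneous part of
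degree $d$ of $P$. Let $P_\infty$ be the vector field on $\C^n$ with
components
$$\hat p_{i+1}(1,u)-u_i\,\hat p_1(1,u),\qquad i=1,\dots,n.$$

\begin{lemma}\label{free}
If $m,d\geq2$ and $P\in\Sy(m,d)$ has independent coefficients, then $P$
is free. If $m\geq3$, so is $P_\infty$.
\end{lemma}

\begin{proof}
Each of the Wronskians which test freeness is a polynomial over
$\mathbb Z$ in the jet and the coefficients of $P$. By lemma
\ref{example} it is not the zero polynomial, so it stays nonzero when
independent coefficients are substituted. The same argument applies to
$P_\infty$, which for $\hat p_1=0$ is an arbitrary system of degree at
most $d$ on $\C^n$.
\end{proof}

\section{The exceptional systems in the plane}\label{secplane}

Here we prove theorem \ref{open}. In the coordinates $w=1/y_1$,
$u=y_2/y_1$, the orbits satisfy
\begin{equation}\label{atinf}
\frac{dw}{du}=\frac{w\tilde p_1}{u\tilde p_1-\tilde p_2},\qquad
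\tilde p_i(u,w)=w^dp_i(1/w,u/w).
\end{equation}
Let $b(u)$ be the denominator at $w=0$, and let $\mathcal Z$ be the
Zariski open set of complex systems for which $b$ has $d+1$ distinct
nonzero roots. For $P\in\mathcal Z$, the monomial $y_2^d$ occurs in
$p_1$ and $y_1^d$ occurs in $p_2$. Loops in the line $w=0$ which avoid
the roots of $b$ define the holonomy group, a group of germs in $w$. It
is known that this group is generically nonsolvable (Shcherbakov; see
\cite{iy}). We need a version for real coefficients.

\begin{lemma}\label{meta}
The real systems in $\mathcal Z$ whose holonomy group has a nonabelian
commutator subgroup form an open subset $\mathcal O$ of full measure in
$\Sy(2,d)$.
\end{lemma}

\begin{proof}
The Taylor coefficients of the holonomy along a fixed loop are
holomorphic in $P$. So the systems with abelian commutator subgroup
form a closed analytic subset of the connected set $\mathcal Z$. If
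this subset is proper, its real points have measure $0$. One complex
example therefore suffices.

Let $b$ be monic with distinct nonzero roots $\beta_0,\dots,\beta_d$.
Choose $\lambda_0=1$, $\lambda_1=\frac12$, and the other $\lambda_i$ so
that $\sum\lambda_i=1$. Put $a=b\sum\lambda_i/(u-\beta_i)$, and take
$\tilde p_1=a$, $\tilde p_2=ua-b+w+\kappa w^2$. With
$\Omega=\prod(u-\beta_i)^{\lambda_i}$ and $w=\Omega C$, equation
(\ref{atinf}) becomes
$$\frac{dC}{du}=\frac{a\Omega}{b^2}\,C^2+
\Big(\kappa\frac{a\Omega^2}{b^2}+\frac{a\Omega^2}{b^3}\Big)C^3+\cdots.$$
Say that a germ $w+\alpha w^{j+1}+\cdots$ with $\alpha\neq0$ has weight
$j$. The commutator of germs of distinct weights $i,j$ has weight
$i+j$. Let $g_0,g_1$ be the holonomies around $\beta_0,\beta_1$. As
$a\Omega/b^2$ has a simple pole at $\beta_0$, the germ $g_0$ has weight
$1$. As $g_1'(0)=-1$ and $a\Omega^2/b^2$ has a simple pole at
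$\beta_1$, the germ $g_1^2$ has weight $2$ for all but one value of
$\kappa$. Then $[g_0,g_1]$ has weight $1$ and $[g_0,g_1^2]$ has weight
$3$, so these two do not commute.
\end{proof}

\begin{proof}[{\normalfont\scshape proof of theorem \ref{open}}]
Let $P\in\mathcal O$, and suppose that $f_{ij}$ is DA on some interval
for uncountably many $x$. Write $F_l(x,z)$ for $f_{lj}(z)$. By (A),
uncountably many of these $x$ share one equation with integer
coefficients, and one rational rectangle of the $(x,z)$-plane. By
analyticity, $F_i$ satisfies that equation throughout the rectangle.
Differentiating a minimal such equation in $x$, we see that
$\partial_xF_i=p_i(F_1,F_2)$ also satisfies an algebraic differential
equation in $z$. So does the other component, which is algebraic over
$\C(F_i,p_i(F_1,F_2))$. Thus $z$ and the $\partial_z^kF_l$ generate a
field $L$ of finite transcendence degree, stable under $\partial_z$ and
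$\partial_x$.

No line parallel to an axis is invariant, so $(F_1,F_2)$ is locally
invertible near a general point. There $(u,z)$ are coordinates, and
$w=s(u,z)$ with $\partial_zs\neq0$. All the functions
$s_l=\partial_z^ls$, the derivatives being taken at fixed $u$, lie in
$L$. So for large $k$ the curves $u\mapsto(u,s_0,\dots,s_k)$ lie in a
proper algebraic subvariety of $\C^{k+2}$. They are orbits of the
rational vector field obtained by differentiating (\ref{atinf}) $k$
times with respect to a parameter.

This field has a nonconstant rational first integral $I$. Otherwise, by
(A), almost every orbit would be Zariski dense. Changes of the
parameter $z$ act transitively on the jets with $s_1\neq0$ over a given
point $(u,s_0)$. So all orbits with $s_1\neq0$ over almost every such
point would be dense, contrary to what we have just found.

For general $u_0$, the function $I(u_0,\cdot)$ is nonconstant and
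invariant under the holonomy group. As in lemma \ref{example}, it is
killed by the Lie algebra $\h$ of formal fields $v(w)\partial_w$
attached to that group. Commutators are tangent to the identity, so
$\h$ contains two noncommuting fields of positive weight. After taking
a linear combination their weights are distinct, and repeated brackets
show that $\dim\h=\infty$. The field $v\partial_w$ moves $s_l$ by
$v^{(l)}(s_0)s_1^l$ plus a combination of lower derivatives of $v$.
Since $k+1$ linearly independent elements of $\h$ have a nonzero
Wronskian, all the derivatives $\partial I/\partial s_l$ vanish at
$u=u_0$. This is a contradiction.
\end{proof}

\section{Algebraic maps which preserve the orbits}\label{secalg}

In this section $m,d\geq2$, and $P\in\Sy(m,d)$ has independent
coefficients. Part (ii) of the first lemma is known in stronger forms
(see \cite{cp,jaoui}); freeness gives a short proof.

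\begin{lemma}\label{props}
(i) $\hat P$ vanishes only at $0$. The zeros of $P$ in $\C^m$ lie on no
hypersurface of degree less than $d$, and $\dv P$ takes distinct values
at them.

\noindent (ii) $P$ has no invariant algebraic hypersurface in $\C^m$.

\noindent (iii) Only finitely many Puiseux series $y(t)$ of negative
order satisfy $y'=P(y)$.
\end{lemma}

\begin{proof}
(i) Together with the simplicity of the zeros, these conditions define
a Zariski open set over $\Q$. It contains the system
$p_k=\lambda_k\pi(y_k)$, for general constants $\lambda_k$ and a
general polynomial $\pi$ of degree $d$.

(ii) Suppose that $XF=HF$, with polynomials $F,H$ and $F$ nonconstant.
Then $\deg H<d$. Let $K_0$ be the field generated by the coefficients
of $P$. By the Nullstellensatz we may take $F,H$ over the algebraic
closure of $K_0$, and by multiplying the conjugates of $F$ we may take
them over $K_0$.

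Let $q$ be a zero of $P$. The field $K_0(q)$ is generated by $q$ and
the nonconstant coefficients of $P(q+\cdot)$. By counting, these
generators are algebraically independent over $\Q$. Hence all the zeros
are conjugate over $K_0$. Moreover the eigenvalues $\lambda_i$ of
$P'(q)$ are linearly independent over $\Q$, and their Galois group over
$K_0(q)$ is the full symmetric group. The lowest homogeneous part of
$F$ at $q$ is an eigenvector of the linearized field, so
$H(q)=\sum n_i\lambda_i$ with integers $n_i\geq0$. As
$H(q)\in K_0(q)$, all the $n_i$ equal one integer $\kappa$. So
$H-\kappa\dv P$ vanishes at $q$, hence at every zero, hence identically
by (i). But then
$$F(\sigma(0))\cdot\det\big(P(\sigma),\partial_{c_1}\sigma,\dots,
\partial_{c_n}\sigma\big)^{-\kappa}\big|_{c=0}$$
is a nonconstant first integral of $X_1$, contrary to lemma \ref{free}.

(iii) Put $\nu=1/(d-1)$. By (i), such a series begins with $bt^{-\nu}$,
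where $b\neq0$ and $\hat P(b)=-\nu b$. The pairs $(\hat P,b)$
satisfying this form an irreducible variety, of the same dimension as
the space of all $\hat P$. For fixed $b$, the endomorphism of
$\C^m/\C b$ induced by $\hat P'(b)$ is arbitrary. So for independent
coefficients there are finitely many $b$, and for each of them this
endomorphism has no rational eigenvalue.

If two solutions with the same $b$ differ by $wt^\mu+\cdots$, with
$w\neq0$ and rational $\mu>-\nu$, then $\hat P'(b)w=\mu w$. Thus $w$ is
a multiple of $b$. But $\hat P'(b)b=-d\nu b$, and $-d\nu<\mu$. So $b$
determines the series.
\end{proof}

\begin{lemma}\label{rigid}
Let $\Phi$ be an algebraic local biholomorphism of $\C^m$ with
$X\Phi=\rho P(\Phi)$ for some function $\rho$.

\noindent (i) The components of $\Phi$ are integral over $\C[r]$, and
those of $r$ are integral over $\C[\Phi]$.

\noindent (ii) If $\rho=1$, then $\Phi$ is the identity.
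\end{lemma}

\begin{proof}
The hypotheses hold for every branch of $\Phi$, and for $\Phi^{-1}$.
Let $Y\subset\C^m$ be an irreducible algebraic hypersurface. By lemma
\ref{props}(ii), near a general point of $Y$ there is a flow box
$(\tau,c)$ with $Y=\{\tau=0\}$. Each branch of $\Phi$ is there a
convergent Puiseux series in $\tau$, with coefficients holomorphic in
$c$, and $\partial_\tau\Phi=\rho P(\Phi)$.

(i) Suppose that a branch has order $-\kappa<0$. By lemma
\ref{props}(i), $\rho$ has order $\kappa(d-1)-1$. For general $c$, the
substitution $t=\int_0^\tau\rho\,d\tau$ turns $\Phi(\cdot,c)$ into one
of the finitely many series of lemma \ref{props}(iii). So this branch
maps an open set into a finite union of complex orbits. That is
impossible, because its Jacobian is not identically zero. Hence the
coefficients of the minimal polynomials of the components of $\Phi$
have no pole along any $Y$, and are polynomials. The same applies to
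$\Phi^{-1}$.

(ii) Now each branch is a bounded solution of
$\partial_\tau\Phi=P(\Phi)$, so it equals $\varphi_\tau(\Phi(0,c))$ and
is holomorphic across $Y$. Thus $\Phi$ is unramified outside a set of
codimension $2$, whose complement is simply connected. So $\Phi$ is
rational, and by (i) it is a polynomial map, of degree $\kappa\geq1$
say. The degree of $P(\Phi)$ is exactly $\kappa d$, and that of $X\Phi$
is at most $\kappa+d-1$. Hence $\kappa=1$. An affine symmetry of $P$
permutes its zeros and preserves $\dv P$. By lemma \ref{props}(i), it
fixes every zero and is the identity.
\end{proof}

Part (ii) says that the diagonal is the only generically finite
self-correspondence of $P$ over $\C$; compare the question on trivial
internal structure in \cite{jaoui}.

We now consider a family of lines parametrized by their directions:
\begin{equation}\label{lines}
\Gamma(v,z)=s(v)+z\,(1,v),\qquad v\in B,\ z\in\C .
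\end{equation}
Here $B\subset\C^n$ is a ball and $s:B\to\C^m$ is holomorphic. After a
shift of $z$ we have $s=(0,\tilde s)$, and the Jacobian of $\Gamma$ is
$\pm\det(\tilde s'(v)+zI)$, which is not identically zero. Let $U$ be
the biholomorphic image under $\Gamma$ of a small ball. We regard $v$,
$z$ and the direction $\ell=(1,v)$ as functions on $U$. Since almost
every orbit of $P$ is Zariski dense, $\ell$ is not identically parallel
to $P$.

\begin{lemma}\label{ruled}
Let $\theta_0$ be holomorphic on $B$, and put $\theta=\theta_0(v)$ on
$U$. Suppose that there is an algebraic local biholomorphism $\Phi$ on
$U$ with $X\Phi=\rho P(\Phi)$, where $\rho=1+X\theta$. Then $\theta$ is
constant.
\end{lemma}

\begin{proof}
Let $\F$ be the field of meromorphic functions on $U$, and $K$ the
algebraic closure of $\C(r)$ in $\F$. Then $\rho\in K$.

\emph{Step 1: the $k$-jet of $\theta$ has transcendence degree
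$O(k^{n-1})$.} The equation $X\theta=\rho-1$ expresses every derivative
of $\theta$ as an affine combination, over $K$, of derivatives of no
higher order in $r_1,\dots,r_n$ alone. Since $\theta$ is constant on
the lines, $\sum_{|\alpha|=l}\ell^\alpha\partial^\alpha\theta/\alpha!=0$
for every $l\geq1$. After elimination of $\partial_m$ this is an affine
relation over $K(v)$, whose part of order $l$ is
$$\sum_{\alpha\in\mathbb N^n,\ |\alpha|=l}
\mu^\alpha\,\partial^\alpha\theta/\alpha!,\qquad
\mu_i=\ell_i-\ell_mp_i/p_m .$$
Here $\mu\neq0$. So the derivatives of order $\leq k$ in
$r_1,\dots,r_n$ satisfy $k$ independent relations over $K(v)$. As
$\td_KK(v)\leq n$, for $k>n$ they are algebraically dependent over $K$.
Now (C) gives the bound.

\emph{Step 2: the derivatives $\partial_i\theta$ lie in $K$.} Suppose
not. Since $K$ is algebraically closed in $\F$, the ring
$\F\otimes_K\F$ is a domain, and the derivations $\partial_i$ extend to
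its fraction field $\mathbb E$. The element
$\eta=\theta\otimes1-1\otimes\theta$ satisfies $X\eta=0$, and
$\partial_i\eta\neq0$ for some $i$. By step 1, its $k$-jet has
transcendence degree $O(k^{n-1})$ over $\C$.

Adjoin to $\mathbb E$ a series $\sigma(c)$ with $\sigma(0)=r$ whose
other coefficients are indeterminates, and extend $X$ by
$X\sigma=P(\sigma)$. Let $\CC$ be the constants of the resulting field,
and put
\begin{equation}\label{taylor}
H(c)=\sum_{\alpha\in\mathbb N^m}
\frac{\partial^\alpha\eta}{\alpha!}\,(\sigma(c)-r)^\alpha .
\end{equation}
By the chain rule, $XH$ is the same series formed with $X\eta$ in place
of $\eta$. So $H\in\CC[[c]]$. Since $\partial_i\eta\neq0$, equation
(\ref{taylor}) determines recursively the $\binom{n+k}{n}-1$
nonconstant coefficients of the $i$-th component of $\sigma_k$, in
terms of $\CC$, the $k$-jet of $\eta$, and the other components. By
lemma \ref{indep}, the $k$-jet of $\eta$ must have transcendence degree
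at least $\binom{n+k}{n}-1$. For large $k$ this is a contradiction.

\emph{Step 3: passage to infinity.} Normalize $s=(0,\tilde s)$, and use
the coordinates $w=1/r_1$, $u=(r_2,\dots,r_m)/r_1$. In these
coordinates the lines are $u=v+w\tilde s(v)$, and
$$Xu=w^{1-d}\big(P_\infty(u)+O(w)\big),\qquad Xw=O(w^{2-d}).$$
We continue $\theta$ and $\Phi$ through $B\times\C$, avoiding a proper
analytic subset, to a region where $z$ is large. There $(v,w)$ are
coordinates up to and including $w=0$. So $\theta$ becomes holomorphic
near a general point $(u,0)$, $u\in B$, with
$\theta(u,0)=\theta_0(u)$. Its derivatives are algebraic by step 2, and
hence so are those of $\theta_0$. Also
\begin{equation}\label{rho}
\rho=1+X\theta=w^{1-d}\big(P_\infty\theta_0+O(w)\big).
\end{equation}
The continued branch of $\Phi$ is a Puiseux series in $w$, with
coefficients holomorphic in $u$. Its order $-\kappa$ is negative,
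because $r$ is integral over $\C[\Phi]$. Then $X\Phi$ has order at
least $1-d-\kappa$, while $P(\Phi)$ has order exactly $-\kappa d$. So
the order of $\rho$ is greater than $1-d$, and (\ref{rho}) gives
$P_\infty\theta_0=0$.

If $m=2$, then $P_\infty$ is a nonzero field on a line, and $\theta_0$
is constant. If $m\geq3$, the function
$\sigma\mapsto d\theta_0(\sigma(0))\,\partial_{c_1}\sigma(0)$ is an
algebraic first integral on the space $J_1$ belonging to $P_\infty$.
The coefficients of its minimal polynomial are rational first
integrals, so by lemma \ref{free} it is constant. Being linear in
$\partial_{c_1}\sigma(0)$, it is zero. Thus $d\theta_0=0$.
\end{proof}

\section{proof of the main theorems}\label{secproof}

\begin{proof}[{\normalfont\scshape proof of theorem \ref{pde}}]
Take $\theta$ to be the constant $x$ in (\ref{Phi}). By (\ref{inv}),
the $k$-jet of $\varphi_x$ is a rational function of $r$ and of the
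$N_k$ derivatives of order $\leq k$ listed in the theorem. If the
conclusion fails, (C) gives $N_k-t_k\to\infty$. By lemmas \ref{free}
and \ref{algebraic}, $\varphi_x$ is algebraic near $r$. By lemma
\ref{rigid}(ii) it is the identity there, so $(x,r)$ is trivial.
\end{proof}

For theorem \ref{main}, let $\Sigma$ be the open set of triples
$(P,x,r)$ with $P\in\Sy(m,d)$ and $(x,r)\in\Lambda(P)$. We indicate the
system by writing $\varphi^P$. We need one more standard fact.

\noindent (D) Let $Z$ be a real analytic subset of an open subset of
$\Sigma$. Then either its projection to $\Sy(m,d)$ has measure $0$ and
is of first category, or there is an analytic map
$P\mapsto(P,x(P),r(P))\in Z$ defined on a nonempty open set of systems.
Indeed, $Z$ is a countable union of analytic submanifolds. If the
projection is a submersion at some point of one of them, it has a local
section. If not, the image has measure $0$ by Sard's theorem, and being
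$\sigma$-compact it is of first category.

\begin{proof}[{\normalfont\scshape proof of theorem \ref{main}}]
By symmetry we may take $j=1$. Let $e_1=(1,0,\dots,0)$. Let $Q$ be a
nonzero polynomial with integer coefficients in $z$ and the derivatives
of $m$ unknown functions. Let $Z_Q$ be the set of nontrivial
$(P,x,r)\in\Sigma$ for which the germ of
$z\mapsto\varphi^P(x,r+ze_1)$ at $0$ satisfies $Q=0$. The trivial
triples, and the triples satisfying $Q=0$, are each defined by the
vanishing of a family of derivatives of analytic functions. Locally
these extend to a common complex neighbourhood, so both sets are closed
and analytic. Thus (D) applies to $Z_Q$. By (A), and since there are
countably many $Q$, it suffices to show that $Z_Q$ has no local
section.

Suppose that $x(\cdot),r(\cdot)$ is one, and fix a system $P$ with
independent coefficients in its domain. Extend $\varphi=\varphi^P$ to a
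complex neighbourhood $\Delta\times U_0$ of $(x(P),r(P))$. For small
$v\in\R^n$, let $A_v$ be the matrix obtained from the identity by
replacing its first column with $(1,v)$. The system
$P_v=A_v^{-1}P\circ A_v$ lies in the domain of the section, and its
flow is $A_v^{-1}\varphi_t\circ A_v$. Put
$$\theta_0(v)=x(P_v),\qquad s(v)=A_v\,r(P_v),$$
define $\Gamma$ by (\ref{lines}), and let
$$F(v,z)=\varphi\big(\theta_0(v),\Gamma(v,z)\big).$$
For each $v$, the function $A_v^{-1}F(v,\cdot)$ satisfies $Q=0$. This
persists for small complex $v$ and $z$. Hence the components of $F$ and
their $z$-derivatives are algebraically dependent over $\C(v,z)$.

Choose $U\subset U_0$ as described after (\ref{lines}), with $(v,z)$
small, and put $\theta=\theta_0(v)$. We estimate $t_k$. Since $\ell$ is
not identically parallel to $P$, there are constant vectors
$a_2,\dots,a_n$ such that
$$\sigma(c)=r+c_1\ell+c_2a_2+\dots+c_na_n$$
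is transversal for general $r\in U$. Let $g$ be the germ at $r$ of the
time-$\theta(r)$ map. It commutes with the flow:
$$g\big(\varphi_\tau(\sigma(c))\big)
=\varphi_\tau\big(g(\sigma(c))\big).$$
So the $k$-jet of $g$ is a rational function of $r$, $v$ and the $N_k$
coefficients of $(g\circ\sigma)_k$. The coefficient of $c_1^l$ in
$g\circ\sigma$ is $\partial_z^lF/l!$. Applying (C) to $F$, with the
single derivation $\partial_z$, we obtain
$$t_k\leq N_k-k+O(1).$$

By lemma \ref{algebraic}, the map $\Phi$ of (\ref{Phi}) is algebraic,
and after shrinking $U$ it is a local biholomorphism. By lemma
\ref{ruled}, $\theta_0$ is constant, and so equal to $x(P)$. By lemma
\ref{rigid}(ii), $\varphi_{x(P)}$ is the identity on $U$, and therefore
on $U_0$. So $(x(P),r(P))$ is trivial, contrary to the definition of
$Z_Q$. This proves the first assertion.

For the assertion about $m=2$ we rotate the vector field, as in Duff
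\cite{duff}. Apply (D) to the set of trivial triples with $x\neq0$ and
$P(r)\neq0$. Its projection contains every $P\neq0$ which has a trivial
point with $x\neq0$. Suppose that it has a local section, passing
through $(P,x,r)$. Let $R$ be the rotation by a right angle, and
$P_\varepsilon=P+\varepsilon RP$. By analyticity, the
time-$x(P_\varepsilon)$ map of $P_\varepsilon$ is the identity on a
fixed neighbourhood of $r$. Differentiating at $\varepsilon=0$, and
writing $M(t)=\partial_r\varphi(t,r)$, we find that
$$\int_0^xM(t)^{-1}RP(\varphi_t(r))\,dt$$
is a multiple of $P(r)$. Take its determinant with
$P(r)=M(t)^{-1}P(\varphi_t(r))$. This gives
$$\int_0^x\frac{|P(\varphi_t(r))|^2}{\det M(t)}\,dt=0,$$
which is impossible, since the integrand is positive and $x\neq0$.
\end{proof}

\end{document}
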